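\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hspace*{\fill}\vrule height6pt width6pt depth0pt}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\BO}[1]{\langle #1 \rangle}
\newcommand{\Sem}[1]{[\![ #1 ]\!]}
\newcommand{\bd}{\trianglelefteq}
\newcommand{\Sq}{\mathsf{S}}
\newcommand{\Cl}{\mathsf{C}}
\newcommand{\Ask}{\mathsf{ask}}
\newcommand{\Ret}{\mathsf{ret}}
\newcommand{\Last}{\mathsf{last}}
\newcommand{\Dom}{\mathsf{dom}}
\newcommand{\Prf}{\mathsf{pr}}
\newcommand{\Tst}{\mathcal{T}}
\def\llto{\mathbin{-\mkern-3mu\circ}}

\begin{document}

\title{Coherence Spaces and Sequential Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that coherence spaces with totality measure the cost of sequential
computation at all finite types. Every total clique has a size, a higher-type
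modulus of uniform continuity which is read off from its tokens. Our main
theorem translates total cliques into total sequential strategies and back.
The translations preserve the functionals realized, and their overhead is a
higher-order polynomial that depends only on the type. This applies to all
Kleene--Kreisel functionals, and to the hierarchies of totally realizable
functionals over represented spaces such as the real line. The translations
also preserve polynomial time, which yields a characterization in the style of
Ko and Friedman at every finite type. Finally, a total stable map that uses at
most $k$ tokens of its argument can be evaluated with $O(k^3)$ adaptive
queries, even when the argument is not sequential.
\end{abstract}

\section{Introduction}

\emph{Stability} was introduced by Berry \cite{Be78} as an approximation to
sequential computation, and Girard's \emph{coherence spaces} \cite{Gi87} are
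its simplest setting. Matsumoto \cite{Ma17}, continuing joint work with Terui
\cite{MT16}, equips them with a \emph{totality}, proves that total linear maps
are uniformly continuous, and applies this to computable analysis. Behind
these results lies a quantitative intuition: a linear map asks its argument a
single question. More generally, the trace of a stable map ought to tell us
its query complexity. If so, coherence spaces give a semantic account of the
complexity of functionals, and not only of their continuity. A well-known
example of Berry shows that the intuition cannot be taken literally.

\begin{example}
Given $f:\Nat\to\Nat$, consider the parities of $f(0),f(1),f(2)$. They match
exactly one of the five patterns
$$
0\,1\,{*}\qquad {*}\,0\,1\qquad 1\,{*}\,0\qquad 0\,0\,0\qquad 1\,1\,1 .
$$
So there is a total stable map that tells which pattern occurs and, according
to its trace, uses only two values of $f$ in the first three cases. No
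algorithm behaves in this way: whichever value it reads first is superfluous
for one of the patterns.
\end{example}

Thus a trace is a system of \emph{certificates}, which need not record the
runs of any algorithm. The difficulty grows with the type. Arguments are then
traces of this kind themselves, and the cost of a functional is no longer a
number but a function of the cost of its arguments. We prove that the intuition
is nevertheless right (Theorem~\ref{thm-main}):
\begin{quote}
\emph{At every finite type, total cliques and total sequential strategies
simulate each other, with polynomial overhead between the size of tokens and
the length of dialogues.}
\end{quote}

Without bounds, comparisons of this kind are well understood. Longley
\cite{Lo07}, using a technique of Normann \cite{No00}, showed that many models
of computation have the same total functionals, namely those of Kleene and
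Kreisel. Kapron \cite{Ka22} gave a direct proof for the sequential model of
van Oosten, with questions of efficiency as his motivation. To our knowledge,
the simulation of certificates by dialogues has been bounded only at type two
\cite{Ka99,BK02}. There Buss and Kapron \cite{BK02} found that
resource-bounded \emph{continuity} does not imply efficient sequentiality. Our
theorem says that resource-bounded \emph{stability} does, at all types.

Two consequences follow. A functional is continuous exactly when it is
computable relative to an oracle. We obtain a feasible counterpart: it has a
total stable realizer of polynomial size exactly when it is computable in
polynomial time relative to an oracle. Next, Ko and Friedman \cite{KF82} showed
that a real function on a compact interval is polynomial-time computable iff it
has a polynomial modulus of continuity and can be approximated in polynomial
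time at dyadic points. We obtain a characterization of the same shape at every
finite type, with the size of a clique as the modulus
(Corollary~\ref{cor-time}).

The proof starts from the classical conversion of certificates into decision
trees \cite{BI87,HH91,Ta89}: find a certificate consistent with what is known,
try to verify it, and repeat. At higher types, finding a certificate means
applying a clique to a hypothetical argument. If these arguments become more
expensive as knowledge accumulates, so do their certificates, and the bound is
lost. We use \emph{truncations} of the actual argument, which never cost more
than the argument does. They have to be turned into cliques, so the two
translations are built by simultaneous induction. Stability ensures that every
failed attempt uncovers a new piece of the true certificate.

We also count queries alone, disregarding their size. By a different argument,
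a total stable map that uses at most $k$ tokens can be evaluated with
$k^2(k+1)/2$ queries on \emph{every} total argument
(Theorem~\ref{thm-width}). For $k=1$ this is the strong uniform continuity of
linear maps in \cite{Ma17}, at the types considered here.

\paragraph{Plan of the paper.}
Cliques, strategies and their bounds are set up in \S2. We study the size of a
total clique in \S3.1, define the translations in \S3.2 and bound them in
\S3.3. In \S4 we turn to realizability and polynomial time, and in \S5 to the
number of queries. Related work and open questions are in \S6. Three proofs
are completed in the Appendix.

\section{Preliminaries}

\subsection{Total Cliques of Finite Type}

A \emph{finite type} is a list $\sigma=[\sigma_1,\dots,\sigma_r]$ of finite
types, where $r\ge0$. It stands for $\sigma_1\to\cdots\to\sigma_r\to\Nat$, so
$[\,]$ is the type of natural numbers. Its coherence space is
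$\X_\sigma=\,!\,(\X_{\sigma_1}\,\&\cdots\&\,\X_{\sigma_r})\llto\boldsymbol N$,
where $\boldsymbol N$ is the flat space of natural numbers. We need only the
following explicit description.

An \emph{argument} for $\sigma$ is a tuple $b=(b_1,\dots,b_r)$, where $b_i$ is
a clique of type $\sigma_i$. All operations and relations are extended to
tuples componentwise. Two arguments are \emph{compatible} if their union is an
argument. A \emph{token} of type $\sigma$ is a pair $(u,v)$ of a finite
argument $u$ and a number $v$. Two distinct tokens \emph{conflict} if their
arguments are compatible, and are \emph{coherent} otherwise. A \emph{clique}
is a set of tokens without conflicts. We shall often use this in the form:
\begin{equation}\label{eq-stable}
\text{two tokens of a clique with compatible arguments are equal.}
\end{equation}

\begin{definition}
A clique $a$ of type $\sigma$ is \emph{total} if for every argument $b$ with
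total components there is a token $(u,v)\in a$ with $u\subseteq b$. This token
is unique by (\ref{eq-stable}). We write $a\BO{b}:=(u,v)$ and $a(b):=v$.
\end{definition}

This is the totality of \cite{Ma17}, taken componentwise on $\&$. To
\emph{test} a total clique $a$ is to choose a total argument $c$ and observe
the \emph{answer} $a\BO{c}$. A test on an argument is a test on one of its
components. Distinct answers to the same test conflict, so the possible answers
form a \emph{uni-cover} in the sense of \cite{Ma17}. The test at $c$
\emph{decides} a token $y=(w,m)$ if $w\subseteq c$. In that case the answer is
$y$ if $y\in a$, and conflicts with $y$ otherwise.

The \emph{size} $|v|\ge1$ of a number is its length in binary. The size of a
token $(u,v)$ is $|u|+|v|$, where the size of a finite clique or argument is
the sum of the sizes of its tokens. Each type has only finitely many tokens of
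a given size.

\subsection{Sequential Strategies}

For sequential computation we use the dialogues of van Oosten \cite{vO99}, in
typed form. They are closely related to the sequential algorithms of Berry and
Curien \cite{BC82}; see \cite{Lo02}. By induction on $\sigma$:
\begin{itemize}
\item a \emph{cell} of type $\sigma$ is a finite sequence of pairs $(i,x)$,
where $x$ is a value of type $\sigma_i$;
\item a \emph{value} of type $\sigma$ is either $\Ret(v)$ with $v\in\Nat$, or a
\emph{question} $\Ask(i,g)$ with $g$ a cell of type $\sigma_i$.
\end{itemize}
We put $|\Ret(v)|:=|v|$ and $|\Ask(i,g)|:=1+|g|$. The size of a cell is the sum
of the sizes of its values.

\begin{definition}
A \emph{strategy} of type $\sigma$ is a function $s$ from cells to values. Its
\emph{dialogue} with a tuple $b$ of strategies of types
$\sigma_1,\dots,\sigma_r$ starts at the empty cell. At a cell $h$ with
$s(h)=\Ask(i,g)$, it receives the \emph{reply} $b_i(g)$ and proceeds to the cell
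$h\cdot(i,b_i(g))$. At a cell $h$ with $s(h)=\Ret(v)$, it ends with the result
$s(b):=v$. The \emph{cost} of the dialogue is the total size of its questions,
replies and result. The strategy $s$ is \emph{total} if its dialogue with every
tuple of total strategies ends.
\end{definition}

A strategy is thus an oracle algorithm whose oracles are the strategies of its
arguments. For now we charge it only for communication.

A \emph{table} is a finite partial function $K$ from cells to values. Its size
$|K|$ is the total size of its cells and values. We write $K^+$ for the strategy
that extends $K$ by $\Ret(0)$. A dialogue never visits a cell twice, so $K^+$ is
total. Every cell that a dialogue of $K^+$ visits, except possibly the last,
lies in $\Dom(K)$.

\subsection{Bounds}

Let $M_\sigma$ be the set of monotone functions
$M_{\sigma_1}\times\cdots\times M_{\sigma_r}\to\Nat$, ordered pointwise. In
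particular $M_{[\,]}=\Nat$. A \emph{polynomial} is an element of some
$M_\sigma$, or a map between products of such sets, that is defined by a closed
simply typed $\lambda$-term with constants $0,1,+,\times$. Polynomials are
closed under application. By normalization, those from $\Nat^p$ to $\Nat$ are
the ordinary ones. At the next level we find the second-order polynomials of
Kapron and Cook \cite{KC96}.

\begin{definition}
Let $\alpha\in M_\sigma$. By induction on $\sigma$ we define when $\alpha$
\emph{bounds} a total clique or strategy. Below, $\beta$ ranges over
$M_{\sigma_1}\times\cdots\times M_{\sigma_r}$.
\begin{itemize}
\item For a total clique, $a\bd\alpha$ means that $|a\BO{b}|\le\alpha(\beta)$
for all $\beta$ and all total arguments $b\bd\beta$.
\item For a total strategy, $s\bd\alpha$ means that the dialogue of $s$ with
$b$ costs at most $\alpha(\beta)$, for all $\beta$ and all tuples $b\bd\beta$ of
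total strategies.
\end{itemize}
\end{definition}

The second clause follows Férée's approach to the size of strategies
\cite{Fe17}. The following simple fact is the reason for using truncations.

\begin{lemma}\label{lem-trunc}
If a table $K$ is contained in a total strategy $s\bd\alpha$, then
$K^+\bd\alpha$.
\end{lemma}
\begin{proof}
A dialogue of $K^+$ agrees with the corresponding dialogue of $s$ until it
leaves $\Dom(K)$. It then ends with $\Ret(0)$, a value of least possible size.
\QED
\end{proof}

\section{From Stability to Sequentiality}

\subsection{The Size of a Total Clique}

Let $\Tst$ be a finite set of tests on arguments for $\sigma$. For a total
argument $b$, let $\Tst(b)\subseteq b$ be the finite argument formed by the
answers. Let $t$ be a finite clique of type $\sigma$, and suppose that every
token occurring in the argument of a token of $t$ is decided by a test in
$\Tst$. We then say that $\Tst$ is \emph{adequate} for $t$, and put
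$$
t[\Tst]:=t\ \cup\ \{(\Tst(b),0): \text{$b$ is total, and $u\not\subseteq b$
for all $(u,v)\in t$}\}.
$$
The added tokens are called \emph{default} tokens. None of them belongs to $t$.

\begin{lemma}\label{lem-default}
$t[\Tst]$ is a total clique.
\end{lemma}
\begin{proof}
If $\Tst(b)\ne\Tst(b')$, then some test has two different answers, so $\Tst(b)$
and $\Tst(b')$ are incompatible. If $(u,v)\in t$ and $u\not\subseteq b$, then a
token of $u$ is missing from $b$. It conflicts with the answer to a test that
decides it, so $u$ and $\Tst(b)$ are incompatible. Totality is immediate. \QED
\end{proof}

This gives the usual density theorem (cf.\ \cite{KN97,LN15}), with a bound. From
now on we omit the type subscripts of families such as $D_\sigma$, and apply
these families to tuples componentwise.

\begin{lemma}\label{lem-density}
For each $\sigma$ there is a polynomial $D_\sigma:\Nat\to M_\sigma$ with the
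following property. Every finite clique $t$ extends to a total clique $t^+$
such that $t^+\bd D_\sigma(n)$ for all $n\ge|t|$.
\end{lemma}
\begin{proof}
By induction on $\sigma$. For each token $(w,m)$ occurring in the argument of a
token of $t$, take the test at $w^+$ on the relevant component. Here
$w^+\bd D(n)$. These tests form an adequate set $\Tst$ with at most $n$
elements, and we let $t^+:=t[\Tst]$. If $b\bd\beta$, then $t^+\BO{b}$ either
lies in $t$ or equals $(\Tst(b),0)$. Hence we may take
$D_\sigma(n)(\beta):=n+1+n\sum_i\beta_i(D(n))$. \QED
\end{proof}

We next check that the notion of bound excludes no total clique. Cliques are
given the topology of pointwise convergence on the countable set of tokens.

\begin{proposition}\label{prop-size}
Every total clique $a$ has a least bound $\|a\|\in M_\sigma$, called its
\emph{size}. For each $\alpha\in M_\sigma$, the set of total cliques
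$a\bd\alpha$ is compact.
\end{proposition}
\begin{proof}
By induction on $\sigma$. The map $b\mapsto a\BO{b}$ is locally constant, and
the total arguments $b\bd\beta$ form a compact set. So the map takes finitely
many values on this set. Let $\|a\|(\beta)$ be the largest of their sizes, or
$0$ if there are none. This is monotone in $\beta$, and is the least bound.

Now take a sequence of total cliques $a^n\bd\alpha$. Passing to a subsequence,
we may assume that it converges to a clique $a$. Let $b$ be a total argument.
It has some bound $\beta$ by the induction hypothesis. For any such $\beta$,
the tokens $a^n\BO{b}$ have size at most $\alpha(\beta)$. So one token occurs
infinitely often among them, and it belongs to $a$. Thus $a$ is total and
$a\bd\alpha$. \QED
\end{proof}

On the compact set of arguments bounded by $\beta$, the value $a(b)$ depends only
on tokens of size at most $\|a\|(\beta)$. So $\|a\|$ is a modulus of uniform
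continuity, which in addition limits how many tokens are used. At type one it
is essentially the length function of \cite{KC96}.

\subsection{The Two Translations}\label{sec-trans}

By induction on $\sigma$ we define a total clique $\Cl(s)$ for each total
strategy $s$, and a total strategy $\Sq(a)$ for each total clique $a$. We
maintain the following invariant.
\begin{quote}
For each cell $h$, the value $\Sq(a)(h)$ is computed by a deterministic
procedure that is independent of $a$, accesses $a$ only through tests, and
terminates for every total $a$.
\end{quote}
Assume that all this has been done for the types occurring inside $\sigma$.

\paragraph{From strategies to cliques.}
The \emph{run} of $s$ on a total argument $b$ is the dialogue of $s$ with
$\Sq(b)$, in which every reply is computed by its procedure. It is finite. Its
\emph{token} is $(u,v)$, where $u\subseteq b$ collects the answers to all the
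tests made and $v$ is the result. Let $\Cl(s)$ be the set of the tokens of all
runs of $s$.

Two different runs of $s$ first differ in the answer to a test, so their tokens
have incompatible arguments. Hence $\Cl(s)$ is a total clique, and $\Cl(s)\BO{b}$
is the token of the run on $b$. In particular,
\begin{equation}\label{eq-C}
\Cl(s)(b)=s(\Sq(b)).
\end{equation}
Moreover, a token $y=(u,v)\in\Cl(s)$ determines its run, which is the run on any
total argument containing $u$. We say that $y$ \emph{visits} the cells of $s$
visited in this run, and write $\Last(y)$ for the last of them. The strategy $s$
will be clear from the context.

\paragraph{From cliques to strategies.}
We describe $\Sq(a)$ as an algorithm talking to a tuple $b$ of strategies. It
keeps tables $K_i\subseteq b_i$, initially empty, and repeats the following
\emph{round}.
\begin{enumerate}
\item Test $a$ at $(\Cl(K_1^+),\dots,\Cl(K_r^+))$, and let $(u,v)$ be the answer.
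\item For each $i$ and each $y\in u_i\subseteq\Cl(K_i^+)$, determine the cell
$\Last(y)$.
\item If all these cells already lie in the domains of their tables, return $v$.
Such a round is called \emph{final}. Otherwise ask for the values of the missing
cells, in a fixed order, and enter the replies in the tables.
\end{enumerate}
To compute $\Sq(a)(h)$, run the algorithm and feed it the entries of $h$ as
replies. The value is the first question or result that it produces once $h$ is
used up. If it returns earlier, or if an entry of $h$ has the wrong index, the
value is $\Ret(0)$. Each completed non-final round consumes an entry of $h$. So at
most $|h|+1$ tests are made, and the invariant holds.

It remains to see that $\Sq(a)$ is total. Let $b$ be a tuple of total strategies,
let $(u^*,v^*):=a\BO{\Cl(b)}$, and put
$$
W:=\{(i,g):\text{some token of $u_i^*\subseteq\Cl(b_i)$ visits the cell $g$ of
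$b_i$}\}.
$$
This finite set is the true certificate, expressed in cells.

\begin{lemma}\label{lem-progress}
Every non-final round asks for a member of $W$, and a final round returns
$v^*$.
\end{lemma}
\begin{proof}
Let $y\in u_i$, and let $c$ be a total argument containing the argument of $y$.
The run of $K_i^+$ on $c$ is the run of $y$. Since $K_i\subseteq b_i$, the run of
$b_i$ on $c$ agrees with it up to the cell $\Last(y)$. Therefore:
\begin{itemize}
\item[$(*)$] the token $\Cl(b_i)\BO{c}$ visits $\Last(y)$, and it equals $y$ if
$\Last(y)\in\Dom(K_i)$.
\end{itemize}
In a final round, $(*)$ and Lemma~\ref{lem-density} give $u\subseteq\Cl(b)$, so
$(u,v)=(u^*,v^*)$.

Consider a non-final round. If $u=u^*$, choose $i$ and $y=y^*\in u_i$ with
$\Last(y)\notin\Dom(K_i)$. If $u\ne u^*$, then $u$ and $u^*$ are incompatible by
(\ref{eq-stable}), and we choose $i$ and conflicting tokens $y\in u_i$ and
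$y^*\in u_i^*$. In both cases the arguments of $y$ and $y^*$ are compatible. By
Lemma~\ref{lem-density} they lie in a common total argument $c$, and then
$y^*=\Cl(b_i)\BO{c}$. By $(*)$, $y^*$ visits $\Last(y)$, so
$(i,\Last(y))\in W$. In the second case $y\ne y^*$, so $(*)$ also gives
$\Last(y)\notin\Dom(K_i)$. Thus in both cases this cell is asked for. \QED
\end{proof}

No cell is asked for twice, so there are at most $\#W$ non-final rounds. Hence
$\Sq(a)$ is total, and
\begin{equation}\label{eq-S}
\Sq(a)(b)=a(\Cl(b)).
\end{equation}
This completes the definition of the translations.

\subsection{Polynomial Bounds}

\begin{theorem}\label{thm-main}
For every finite type $\sigma$, the translations $\Sq$ and $\Cl$ satisfy
(\ref{eq-C}) and (\ref{eq-S}). There are polynomials
$P_\sigma,Q_\sigma:M_\sigma\to M_\sigma$ and $E_\sigma:M_\sigma\times\Nat\to\Nat$
such that, for all total cliques $a$ and total strategies $s$ of type $\sigma$:
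\begin{itemize}
\item[(a)] if $a\bd\alpha$, then $\Sq(a)\bd P_\sigma(\alpha)$;
\item[(b)] if $s\bd\alpha$, then $\Cl(s)\bd Q_\sigma(\alpha)$;
\item[(c)] if $a\bd\alpha$ and $|h|\le m$, then the answers to the tests made in
computing $\Sq(a)(h)$ have total size at most $E_\sigma(\alpha,m)$.
\end{itemize}
\end{theorem}
\begin{proof}
We prove the three statements together, by induction on $\sigma$.

(a) Let $b\bd\beta$ be a tuple of total strategies. In every round
$K_i^+\bd\beta_i$, by Lemma~\ref{lem-trunc}. By (b) at the types $\sigma_i$, both
$\Cl(K_i^+)$ and $\Cl(b_i)$ are bounded by $Q(\beta_i)$. So $(u^*,v^*)$ and the
answers $(u,v)$ of all rounds have size at most
$$
n:=\alpha(Q(\beta)).
$$
Let $y=(w,m)$ be a token of $u_i$ or of $u_i^*$. Then $|w|\le n$, so
$w^+\bd D(n)$, and $\Sq(w^+)\bd P(D(n))$ by (a) at the argument types of
$\sigma_i$. Hence the dialogue of $b_i$ with $\Sq(w^+)$ costs at most
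$$
\ell:=\textstyle\sum_j\beta_j(P(D(n))).
$$
If $y\in u_i^*$, this dialogue is the run of $y$. So $y$ visits at most $\ell$
cells, and $\#W\le n\ell$. If $y\in u_i$, this dialogue visits $g:=\Last(y)$, by
$(*)$. The cell $g$ consists of replies received in the dialogue, and $b_i(g)$ is
its next move. So $|g|+|b_i(g)|\le\ell$, and asking for $g$ costs at most
$\ell+1$, including the reply.

There are at most $n\ell$ non-final rounds, each with at most $n$ questions, and
the result has size at most $n$. We may thus take
$$
P_\sigma(\alpha)(\beta):=n^2\ell(\ell+1)+n .
$$

(b) Let $b\bd\beta$ be a total argument. By (a) at the types $\sigma_i$, the
dialogue of $s$ with $\Sq(b)$ costs at most $n:=\alpha(P(\beta))$. It asks for at
most $n$ cells, each of size at most $n$, and its result has size at most $n$.
By (c) at the types $\sigma_i$, we may take
$$
Q_\sigma(\alpha)(\beta):=n+n\textstyle\sum_iE(\beta_i,n).
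$$

(c) Let $K$ be a table of type $\tau=[\tau_1,\dots,\tau_p]$ whose values have
total size at most $m$. A run of $K^+$ asks for at most $m$ cells, each of size
at most $m$, and its result has size at most $m+1$. So (c) at the types $\tau_j$
implies
\begin{equation}\label{eq-Z}
\Cl(K^+)\bd Z_\tau(m),\quad\text{where }
Z_\tau(m)(\gamma):=m+1+m\textstyle\sum_jE(\gamma_j,m).
\end{equation}
In computing $\Sq(a)(h)$, all the values in the tables $K_i$ are taken from $h$.
So (\ref{eq-Z}) applies to them, with $\tau=\sigma_i$. At most $m+1$ tests are
made, and we may take
$E_\sigma(\alpha,m):=(m+1)\cdot\alpha(Z_{\sigma_1}(m),\dots,Z_{\sigma_r}(m))$.
\QED
\end{proof}

By Proposition~\ref{prop-size}, part (a) applies to every total clique, with
$\alpha=\|a\|$.

\section{Complexity of Realizable Functionals}

\subsection{Total Realizers}

A \emph{ground space} $G$ is either $\Nat$ or a set represented by a partial
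surjection $\delta:\subseteq\Nat^\Nat\to G$, for instance the real line with the
signed-digit representation. A \emph{type over ground spaces} has the form
$A=[A_1,\dots,A_r;G]$. Its underlying finite type lists those of
$A_1,\dots,A_r$, followed by one more $[\,]$ if $G$ is a represented set.

Fix one of the two models, cliques or strategies. Let $e$ be a total object of
the underlying type of $A$, and let $b$ be a tuple of total objects of the
underlying types of the $A_i$. The \emph{outcome} of $e$ on $b$ is $e(b)$ if
$G=\Nat$. Otherwise it is $\delta(n\mapsto e(b,\underline n))$, when this is
defined; here $\underline n$ is the object of type $[\,]$ with value $n$.

\begin{definition}
By induction on $A$, we say that $e$ \emph{realizes} a function
$x:\Sem{A_1}\times\cdots\times\Sem{A_r}\to G$ if its outcome on $b$ is $x(z)$
whenever $b$ realizes $z$. The set of functions that have a realizer is denoted
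by $\Sem{A}$.
\end{definition}

\begin{corollary}\label{cor-real}
The two models define the same sets $\Sem{A}$, and both $\Sq$ and $\Cl$ send
realizers of $x$ to realizers of $x$. Hence:
\begin{itemize}
\item[(i)] if $x$ has a stable realizer of size $\alpha$, it has a sequential
realizer bounded by $P(\alpha)$;
\item[(ii)] if $x$ has a sequential realizer bounded by $\alpha$, it has a stable
realizer of size at most $Q(\alpha)$.
\end{itemize}
\end{corollary}
\begin{proof}
By induction on $A$. Both translations fix the objects $\underline n$. Let $a$
realize $x$, and let the strategies $b$ realize $z$. Then $\Cl(b)$ realizes $z$,
and by (\ref{eq-S}) the outcome of $\Sq(a)$ on $b$ is that of $a$ on $\Cl(b)$,
namely $x(z)$. The other direction uses (\ref{eq-C}). The bounds are those of
Theorem~\ref{thm-main}. \QED
\end{proof}

Our realizers must be total on all total arguments, including those that realize
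nothing. Over $\Nat$ this loses no functionals.

\begin{proposition}\label{prop-KK}
For types over $\Nat$ alone, $\Sem{A}$ is the set of Kleene--Kreisel continuous
functionals of type $A$.
\end{proposition}

This is as expected from \cite{Lo07}. We include a direct proof in
\S\ref{A-KK}.

\subsection{Polynomial Time}

We now charge for internal computation as well. At a fixed type, we code tokens,
cells, values and tables by words of length linear in their size.

\begin{definition}
A total strategy is \emph{feasible} if it is bounded by a polynomial and, as a
function from cells to values, is computable in polynomial time.
\end{definition}

The time that such a strategy spends in a whole dialogue is then polynomial in
the bounds of its arguments, in the spirit of \cite{Fe17}. At type two we recover
the class of Kapron and Cook \cite{KC96}. Indeed, a machine with a second-order
polynomial running time finds its next move in time polynomial in the history.
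To see this, run it on the oracle that is $0$ outside the history.

On the side of cliques, the finitely described arguments $\Cl(K^+)$ play the
role of the dyadic rationals.

\begin{definition}
The \emph{profile} of a total clique $a$ is the first-order function
$$
\Prf_a(K_1,\dots,K_r):=a\BO{\Cl(K_1^+),\dots,\Cl(K_r^+)}
$$
from tuples of tables to tokens. We call $a$ \emph{feasible} if $\|a\|$ is bounded
by a polynomial and $\Prf_a$ is computable in polynomial time.
\end{definition}

\begin{theorem}\label{thm-time}
Both $\Sq$ and $\Cl$ preserve feasibility. If $\|a\|$ is bounded by a polynomial,
then $\Sq(a)$ is feasible relative to the oracle $\Prf_a$.
\end{theorem}

The proof is in \S\ref{A-time}. Combined with Corollary~\ref{cor-real}, it gives
the two characterizations announced in the introduction.

\begin{corollary}\label{cor-time}
Let $A$ be any type over ground spaces, and let $x\in\Sem{A}$.
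\begin{itemize}
\item[(i)] $x$ is realized by a strategy that is feasible relative to some oracle
iff it is realized by a total clique of polynomially bounded size.
\item[(ii)] $x$ is realized by a feasible strategy iff it is realized by a total
clique of polynomially bounded size whose profile is computable in polynomial
time.
\end{itemize}
\end{corollary}

\section{Counting Queries}

The strategy $\Sq(a)$ reproduces $a$ on the arguments $\Cl(b)$. This suffices for
realizability, but it leaves out non-sequential arguments such as the one in the
introduction. We now treat all total arguments, and count tests regardless of
their size.

The \emph{width} of a token $(u,v)$ is the number of tokens in $u$. A clique is
the trace of a linear map exactly when all its tokens have width $1$. Consider a
decision tree of depth $k$ whose nodes are tests on the argument and whose leaves
are numbers. By collecting the answers along each branch, we obtain a total
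clique whose tokens have width at most $k$. There is a converse.

\begin{theorem}\label{thm-width}
Let $a$ be a total clique of any finite type, all of whose tokens have width at
most $k$. Then there is a decision tree of depth at most $k^2(k+1)/2$ that
determines $a\BO{b}$ from tests on $b$, for every total argument $b$.
\end{theorem}

The classical argument does not apply directly. A test that refutes one
certificate need not reveal a token of the true one, because two tokens can
conflict without answering the test that we chose. We get around this by finding
a certificate whose tokens are finer than the answers received.

\begin{lemma}\label{lem-cover}
Let $a$ be as in the theorem, and let a finite part $A$ of the total argument $b$
be known. With at most $k(k+1)/2$ adaptive tests on $b$, one can find
$(u,v)\in a$ such that:
\begin{itemize}
\item[(i)] $u$ is compatible with $A$;
\item[(ii)] every token $(w,m)$ of $u\setminus A$ is \emph{covered}, meaning that
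some answer $(w',m')$ from the same component has $w'\subseteq w$.
\end{itemize}
\end{lemma}

The lemma is proved in \S\ref{A-cover}.

\begin{proof}[of Theorem~\ref{thm-width}]
Let $(u^*,v^*):=a\BO{b}$, and let $A\subseteq b$ collect the answers obtained so
far. We stop as soon as $A$ contains the argument of a token of $a$, which is then
$(u^*,v^*)$. Until then we apply Lemma~\ref{lem-cover} repeatedly. It suffices to
show that each application adds a token of $u^*$ to $A$.

Let $(u,v)$ be the token found. If $u=u^*$, choose $y=y^*$ in $u^*\setminus A$.
Otherwise choose conflicting tokens $y$ in $u$ and $y^*$ in $u^*$. Then $y$ is not
in $A$ because $A\cup u^*\subseteq b$, and $y^*$ is not in $A$ by (i). In both
cases $y$ is covered by an answer $y'$. The argument of $y'$ is contained in that
of $y$, and so is compatible with that of $y^*$. Both $y'$ and $y^*$ lie in the
same component of $b$, hence $y'=y^*$ by (\ref{eq-stable}). \QED
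\end{proof}

The exponent cannot be lowered below $2$. Kothari \cite[Theorem~2]{Ko15}
constructs Boolean functions that are constant on the parts of a partition of the
cube into subcubes of codimension at most $k$, but require decision trees of
depth $k^{2-o(1)}$. Reading the values of $f:\Nat\to\Nat$ modulo $2$, and adding
one token for each non-strict constant function, turns such a partition into a
total clique of type two whose tokens have width at most $k$.

Theorem~\ref{thm-width} has a reading in terms of uniform spaces. A total clique
$a$ partitions the total arguments according to $a\BO{b}$. These partitions are
the unbounded covers of \cite{Ma17}, which generate the fine uniformity. Ginsburg
and Isbell \cite{GI59} considered the operation that takes a cover $\mathcal U$
and covers $\mathcal V_U$, for $U\in\mathcal U$, to the cover
$\{U\cap V: U\in\mathcal U,\ V\in\mathcal V_U\}$. A decision tree is an iterate of
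this operation. Thus, at every finite type, the covers of bounded width and the
finite iterates on uni-covers generate the same uniformity.

\section{Related and Future Work}

\paragraph{Decision trees and type-two complexity.}
The strategy of verifying one certificate after another is due to Blum and
Impagliazzo \cite{BI87}, Hartmanis and Hemachandra \cite{HH91} and Tardos
\cite{Ta89}. Kapron \cite{Ka99} used decision-tree methods to relate feasible
continuity to relativized feasibility at type two. Buss and Kapron \cite{BK02}
gave both the negative result mentioned above and classes of functionals for
which an efficient simulation exists. Padding a finite table with zeros is a
standard device at that type, and we claim no novelty for our argument there. The
contribution of this paper is the passage to all finite types.

\paragraph{Stable and sequential models.}
Ehrhard \cite{Eh96}, van Oosten \cite{vO99} and Longley \cite{Lo02} relate
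sequential algorithms to the \emph{strongly} stable functions. That strengthening
of stability is needed for partial functionals. Our results show that for total
functionals plain stability suffices, even quantitatively. De Carvalho \cite{dC18}
relates the size of points in the relational semantics of a $\lambda$-term to its
execution time. There the program is given, whereas here it is extracted from an
arbitrary total clique.

\paragraph{Open questions.}
We do not know whether Theorem~\ref{thm-main} extends to non-sequential
arguments, that is, whether $a\BO{b}$ can be found for every total $b$ by tests
whose answers have total size polynomial in $\|a\|$ and $\|b\|$. The optimal
exponent in Theorem~\ref{thm-width} lies between $2$ and $3$. Our proof of that
theorem is not effective, and it would be interesting to know when the decision
tree can be computed from $a$.

\appendix
\section{Remaining Proofs}

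\subsection{The proof of Proposition~\ref{prop-KK}}\label{A-KK}

We use Ershov's description of the continuous functionals (see \cite{LN15}).
Interpret the finite types as Scott domains over $\Nat_\bot$, and call an element
\emph{total} if it sends total arguments to numbers. Every compact element lies
below a total one. Each total element $d$ determines a Kleene--Kreisel functional
$[d]$, all these functionals arise in this way, and total elements with a common
upper bound determine the same functional.

We define \emph{shadows} by induction on types. The shadow $\widehat t$ of a
clique $t$ is the supremum of the shadows of its tokens, and is undefined if they
are unbounded. The shadow of a token $(u,v)$ is the step function
$\widehat u\mapsto v$ if all components of $\widehat u$ are defined, and is $\bot$
otherwise. We prove two claims by induction on $\sigma$. Together they give the
proposition.
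\begin{itemize}
\item[(I)] A total clique $a$ realizes a function iff $\widehat a$ is defined. In
that case $\widehat a$ is total and $a$ realizes $[\widehat a]$.
\item[(II)] If $d$ is total and $t$ is a finite clique with
$\widehat t\sqsubseteq d$, then there is a total clique $a\supseteq t$ with
$\widehat a\sqsubseteq d$.
\end{itemize}

(I) Suppose that $\widehat a$ is defined. Given a total tuple $d$, (II) provides a
total argument $b$ with $\widehat b\sqsubseteq d$. The token $a\BO{b}$ shows that
$\widehat a(d)$ is a number, so $\widehat a$ is total. If $b$ realizes $z$, then
$z=[\widehat b]$ and $a(b)=\widehat a(\widehat b)$. So $a$ realizes
$[\widehat a]$.

Conversely, let $a$ realize a function. Let $(u,v),(u',v')\in a$ be such that
$\widehat u$ and $\widehat{u'}$ are defined and have an upper bound. They then lie
below a total tuple $d$. By (II) and (I), there are realizers $b\supseteq u$ and
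$b'\supseteq u'$ of $[d]$. Hence $v=v'$. So the shadows of the tokens of $a$ are
bounded.

(II) Given a total argument $b$, first make a finite set of tests that is adequate
for $t$. If $u\subseteq b$ for some $(u,v)\in t$, output that token. Otherwise go
on with a fixed sequence of tests in which every token is decided, and let $u$
collect the answers so far. Output $(u,0)$ as soon as a component of $\widehat u$
is undefined, and output $(u,v)$ as soon as $d(\widehat u)$ is a number $v$.

This procedure terminates. If a component of $\widehat b$ is undefined, a finite
part of $b$ already witnesses it. Otherwise $\widehat b$ is total by (I), and $d$
is continuous. As in Lemma~\ref{lem-default}, the outputs together with $t$ form a
total clique, and all their shadows lie below $d$. \QED

\subsection{The proof of Theorem~\ref{thm-time}}\label{A-time}

\begin{lemma}\label{lem-time}
The following hold at each type $\sigma$.
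\begin{itemize}
\item[(i)] $\Sq(a)(h)$ is computed by a fixed algorithm with oracle $\Prf_a$, in
time polynomial in $|h|$ and the total size of the oracle's answers.
\item[(ii)] Given a table $K$ and a token $y$, one can decide in polynomial time
whether $y\in\Cl(K^+)$, and if so compute $\Last(y)$. The size of $\Last(y)$ is
polynomial in $|y|$ and the total size of the values of $K$.
\item[(iii)] $\Prf_{\Cl(K^+)}(L)$ is computable in time polynomial in $|K|+|L|$.
\end{itemize}
\end{lemma}
\begin{proof}
By induction on $\sigma$.

(i) Follow the algorithm of \S\ref{sec-trans}. Its tests are calls to $\Prf_a$, and
the cells $\Last(y)$ are found by (ii) at the types $\sigma_i$. There are at most
$|h|+1$ rounds, and the tables have at most $|h|$ entries. Their values come from
$h$, so their cells have polynomial size by the second part of (ii).

(ii) Let $y=(w,m)$. We simulate the run of $K^+$ on $w^+$, computing the replies by
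(i) at the types $\sigma_i$. To answer an oracle call $\Prf_{w_i^+}(L)$, we search
$w_i$ for a token whose argument is contained in $\Cl(L^+)$. This uses (ii) at the
argument types of $\sigma_i$. If there is no such token, the run receives an answer
outside $w$, so $y\notin\Cl(K^+)$. If the simulation reaches its end, then
$y\in\Cl(K^+)$ iff $y$ is the token of the run.

Let $n$ be the total size of the values of $K$. The run asks for at most $n$ cells,
each of size at most $n$. Each reply needs at most $n+1$ oracle calls, whose answers
have size at most $|y|$. By (i), each reply is therefore computed in time polynomial
in $n+|y|$, and has size polynomial in $n+|y|$. The cell $\Last(y)$ is the list of
these replies.

(iii) Simulate the run of $K^+$ on $\Cl(L^+)$. It asks for at most $|K|$ cells, each
of size at most $|K|$. Compute each reply by (i) at $\sigma_i$, and answer the oracle
calls by (iii) at $\sigma_i$. By (\ref{eq-Z}) and Theorem~\ref{thm-main}(c), the
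answers needed for one reply have total size at most $E(Z(|L|),|K|)$. This is an
ordinary polynomial in $|K|$ and $|L|$. \QED
\end{proof}

Let $a\bd\alpha$, where $\alpha$ is a polynomial. Then $\Sq(a)$ is bounded by the
polynomial $P(\alpha)$. The answers used for a cell $h$ have total size at most
$E(\alpha,|h|)$, an ordinary polynomial in $|h|$. By (i), $\Sq(a)$ is feasible
relative to $\Prf_a$. In particular it is feasible if $a$ is.

Conversely, let $s\bd\alpha$ be feasible, where $\alpha$ is a polynomial. Then
$\Cl(s)$ is bounded by the polynomial $Q(\alpha)$. To compute $\Prf_{\Cl(s)}(L)$,
simulate the run of $s$ on $\Cl(L^+)$. By (\ref{eq-Z}) and
Theorem~\ref{thm-main}(a), its dialogue costs at most $\alpha(P(Z(|L|)))$, an
ordinary polynomial in $|L|$. So each move of $s$ is computed in polynomial time,
and so is each reply, as in the proof of (iii). \QED

\subsection{The proof of Lemma~\ref{lem-cover}}\label{A-cover}

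To lighten the notation we take $\sigma=[\tau]$, so that $A$ and $b$ are single
cliques of type $\tau$. For several arguments the proof is the same, with every
token, test and point carrying the index of its component.

Enumerate the tokens that can occur in arguments for $\tau$, and fix a test deciding
each of them. Let $\Tst_n$ consist of the first $n$ of these tests. For a total
argument $c$ for $\tau$, put $d_n(c):=(\Tst_n(c),0)$. The finite arguments
$\Tst_n(c)$ increase with $n$, and their union is $c$. For fixed $n$, the tokens
$d_n(c)$ do not conflict with each other. Given a finite clique $B$ of type $\tau$,
we write $B^n:=B[\Tst_n]$, which is defined for all large $n$. Fix a non-principal
ultrafilter on $\Nat$. The words ``almost all $n$'' refer to it.

We build finite cliques $A=B_0\subseteq B_1\subseteq\cdots$ such that all the tokens
of $B_t\setminus A$ are covered.

\paragraph{The points of a stage.}
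At stage $t$, let $u_t^n$ be the argument of $a\BO{B_t^n}$. It has at most $k$ tokens,
and $B_t$ is finite. So for almost all $n$, the set $u_t^n\cap B_t$ is a fixed set
$O_t$, and the rest of $u_t^n$ consists of a fixed number $l_t$ of default tokens
$d_n(c_j^n)$, for $1\le j\le l_t$. Here $c_j^n$ is total and contains the argument of
no token of $B_t$. If $l_t=0$ we stop, and $u:=O_t$ is as required.

Otherwise, let $c_j$ consist of the tokens that lie in $c_j^n$ for almost all $n$. It
is an argument for $\tau$, not necessarily total. We call $c_1,\dots,c_{l_t}$ the
\emph{points} of stage $t$. A token $(w,m)$ \emph{captures} a point $c$ if
$w\subseteq c$. Two facts will be used.
\begin{itemize}
\item[(1)] A token $(w,m)$ that equals or conflicts with $d_n(c_j^n)$ for almost all
$n$ captures $c_j$. Indeed, once $\Tst_n$ decides all the tokens of $w$,
compatibility of $w$ with $\Tst_n(c_j^n)$ forces $w\subseteq c_j^n$.
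\item[(2)] No token of $B_t$ captures a point of stage $t$, by the choice of the
$c_j^n$.
\end{itemize}

\paragraph{Some point is total.}
A point that is not total \emph{fails} some test, in the sense that it contains no
answer to it. Suppose that every point of stage $t$ fails a test. Let $\Tst$ be a
finite set that contains these tests and is adequate for $B_t$. Then no token of
$B_t[\Tst]$ captures a point of stage $t$. For the tokens of $B_t$ this is (2), and
the argument of a default token contains answers to all the failed tests.

Let $u'$ be the argument of $a\BO{B_t[\Tst]}$. By (\ref{eq-stable}), $u'$ is equal to
$u_t^n$ or incompatible with it. Since $u'$ is compatible with $O_t$ and $l_t\ge1$,
in either case some token of $u'$ equals or conflicts with some $d_n(c_j^n)$. There
are finitely many choices of this token and of $j$, so one choice works for almost
all $n$. By (1) the token captures $c_j$, a contradiction.

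\paragraph{The next stage.}
Test $b$ at every total point of stage $t$, and put
$$
B_{t+1}:=B_t\cup\{d_N(c):\text{$c$ is a total point of stage $t$}\}.
$$
Here $N$ is chosen so large that $\Tst_N$ is adequate for $B_t$ and, for each of these
points $c$:
\begin{itemize}
\item[(3)] $\Tst_N(c)$ contains the argument of the answer $b\BO{c}$;
\item[(4)] $d_N(c)$ captures no non-total point of any stage $t'\le t$.
\end{itemize}
Condition (4) holds for large $N$, because a non-total point fails a test, whereas $c$
contains an answer to that test. By (2), $B_{t+1}\subseteq B_t^N$, so $B_{t+1}$ is a
clique. The tokens $d_N(c)$ lie outside $B_t$ by (2), and they are covered by (3).

\paragraph{Counting.}
We claim that $O_T$ meets $B_{t+1}\setminus B_t$ whenever stage $T$ is reached and
$t<T$. Let $N$ be the number chosen at stage $t$. By (\ref{eq-stable}) there are two
cases.

Suppose that $u_T^n=u_t^n$ for almost all $n$. Take a total point $c_j$ of stage $t$.
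For almost all $n$, the tokens $d_N(c_j)$ and $d_n(c_j^n)$ both lie in the clique
$B_T^n$, and their arguments are contained in $c_j^n$. So they are equal, and
$d_N(c_j)\in u_T^n\cap B_T=O_T$.

Suppose instead that $u_T^n$ and $u_t^n$ are incompatible for almost all $n$. Then some
$y\in u_T^n$ conflicts with a token of $u_t^n$. The latter token is not in $B_t$, since
$B_t\subseteq B_T^n$. So it is a default token $d_n(c_j^n)$ of stage $t$. Default tokens
with the same $n$ do not conflict, hence $y\in O_T$. We may take $y$ and $j$ independent
of $n$, and then $y$ captures $c_j$ by (1). By (2), $y$ was added at stage $t$ or later,
so $c_j$ is total by (4). Now $y$ and $d_N(c_j)$ both lie in the clique $B_T$ and both
capture $c_j$. Hence $y=d_N(c_j)$, and the claim is proved.

It follows that $O_T$ has at least $T$ elements, so $l_T\le k-T$. The construction
therefore stops by stage $k$, after at most $\sum_{t<k}(k-t)=k(k+1)/2$ tests. All
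choices depend only on $a$, on $A$ and on the answers received. \QED

\end{document}
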